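\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ent}{\mathbf{H}}
\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{A short entropy proof of the list-decodability\\ of random linear binary codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wootters proved that, for all $p\in(0,1/2)$ and $\eps>0$, a random linear binary code of rate $1-H(p)-\eps$ fails to be $(p,H(p)/\eps+2)$-list-decodable only with exponentially small probability. Their proof follows an exponential potential function as the generators are drawn, and shows that it is unlikely to grow too fast at any step. We give a simpler proof of the full theorem, with no potential function and no step-by-step probability estimates.

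Our approach is to pick a coset of the code that carries a long list, and to estimate the entropy of a random point of that coset in two ways. The chain rule shows that the point is very close to uniform, and Fano's inequality shows that it cannot be that close.

The same argument gives the known extensions to average-radius list decoding and to the rank metric, and a sharper form of Li and Wootters' bound on the distribution of list sizes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A binary \emph{code} of length $n$ is a set $\cC\subseteq\F_2^n$, and its \emph{rate} is $\frac1n\log_2|\cC|$. The code is \emph{$(p,L)$-list-decodable} if no word of $\F_2^n$ has more than $L$ codewords within Hamming distance $pn$. This notion goes back to Elias and Wozencraft~\cite{Eli57,Woz58}. The best possible rate is governed by the binary entropy function $H(p)=-p\log_2p-(1-p)\log_2(1-p)$.

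\begin{theorem}[List-decoding capacity; see \cite{ZP81,Eli91}]
Fix $p\in(0,1/2)$ and a small $\eps>0$, and let $n$ be large. At rate $1-H(p)-\eps$, some code has list size $O(1/\eps)$ at radius $pn$. At rate $1-H(p)+\eps$, every code has list size $2^{\Omega(\eps n)}$.
\end{theorem}

For a uniformly random code the positive half is a union bound, because the codewords are independent. The codewords of a random \emph{linear} code are not independent, and the same union bound only gives a list size exponential in $1/\eps$. Li and Wootters~\cite{LW21} showed that the list size of a random linear binary code is nevertheless at most $H(p)/\eps+2$ with high probability, for every $p$ and $\eps$. This paper is about how easily their theorem can be proved.

\paragraph{Our contributions.}
\begin{itemize}
\item \textbf{A simpler proof.} We derive the theorem from one observation (Lemma~\ref{lem:half}): no matter how a coset of a random linear code is selected, a random point of that coset has nearly full entropy. The observation takes one line of the chain rule to prove, and Fano's inequality turns it into the list-size bound. The complete argument is in \S\ref{sec:proof}.

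\item \textbf{An explicit failure probability.} The proof has no parameter to tune and does not need $n$ to be large. It bounds the failure probability by $2^{-\eps^2n/2}+2^{-\eps n}$.

\item \textbf{Three more results from the same argument.} We recover the average-radius theorem of \cite{GLM22}, which previously needed a new potential function, and the rank-metric upper bound of \cite{LW21}. We also sharpen the bound of \cite{LW21} on the number of centers with long lists.
\end{itemize}

As in \cite{LW21}, the argument is specific to the binary alphabet (see Remark~\ref{rem:q}). We do not revisit the lower bounds of \cite{LW21} for uniformly random codes.

\subsection{Outline of paper}
Notation is fixed in \S\ref{sec:notation}. In \S\ref{sec:prev} we describe earlier work and state our results. The main proof is in \S\ref{sec:ld}. The short sections \S\ref{sec:more} and \S\ref{sec:rank} contain the further results, and the main proof does not depend on them.

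\subsection{Notation}\label{sec:notation}
We write $\log$ for $\log_2$. The Hamming ball of radius $r$ about $x$ is $\cB(x,r)$, and we use the standard estimate $|\cB(0,pn)|\le 2^{H(p)n}$ for $p\le 1/2$. The \emph{list size} at $x$ is $L_\cC(x)=|\cB(x,pn)\cap\cC|$. Translating by $x$ gives
\begin{equation}\label{eq:coset}
L_\cC(x)=|(x+\cC)\cap\cB(0,pn)|,
\end{equation}
so the lists of a linear code correspond to the intersections of its cosets with one fixed ball.

Following \cite{LW21}, a \emph{random linear code with $k$ generators} is $\cC=\spn(b_1,\dots,b_k)$, where $0\le k\le n$ and the $b_i$ are independent and uniform in $\F_2^n$. A \emph{random linear code of rate $R$} has $k=\lfloor Rn\rfloor$ generators; rates are always assumed nonnegative. We abbreviate $(b_1,\dots,b_i)$ by $b_{\le i}$ and $(b_1,\dots,b_{i-1})$ by $b_{<i}$. Since $b_i\in\spn(b_{<i})$ with probability at most $2^{i-1-n}$, we have\footnote{Conditioned on $\dim\cC=k$, the code is a uniformly random $k$-dimensional subspace. By \eqref{eq:rank}, passing to that model at most doubles our failure probabilities when $k<n$.}
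\begin{equation}\label{eq:rank}
\Pr[\dim\cC<k]\le 2^{k-n}.
\end{equation}

The Shannon entropy of a random variable $X$, in bits, is $\Ent(X)$. Conditional entropy is $\Ent(X\mid Y)$, and for an event $A$ we write $\Ent(X\mid A)$ for the entropy of the distribution of $X$ conditioned on $A$. We need three textbook properties \cite[Chapter 2]{CT06}, which also hold under conditioning:
\begin{itemize}
\item the chain rule, $\Ent(X,Y)=\Ent(Y)+\Ent(X\mid Y)$;
\item subadditivity, $\Ent(X,Y)\le\Ent(X)+\Ent(Y)$;
\item if $X$ takes values in $S$ then $\Ent(X)\le\log|S|$, with equality if $X$ is uniform on $S$.
\end{itemize}
For a random vector $X\in\F_2^n$ we call $n-\Ent(X)$ the \emph{deficit} of $X$.

\section{Previous Work and Our Results}\label{sec:prev}

\subsection{Random Linear Codes}
Zyablov and Pinsker~\cite{ZP81} obtained list size $2^{O(1/\eps)}$ for random linear codes of rate $1-H(p)-\eps$. Guruswami, H{\aa}stad, Sudan and Zuckerman~\cite{GHSZ02} introduced a potential function to prove that \emph{some} binary linear code of this rate has list size $1/\eps$. High-probability bounds of order $1/\eps$ were then proved by Guruswami, H{\aa}stad and Kopparty~\cite{GHK11} for fixed $p$, and by Wootters~\cite{Woo13} for $p$ near $1/2$. Li and Wootters returned to the potential function and proved the theorem that concerns us.

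\begin{theorem}[Main theorem of \cite{LW21}]\label{thm:lw}
For all $p\in(0,1/2)$ and $\eps>0$, the probability that a random linear binary code of rate $1-H(p)-\eps$ is not $(p,H(p)/\eps+2)$-list-decodable is at most $\exp(-\Omega_\eps(n))$.
\end{theorem}

Guruswami, Li, Mosheiff, Resch, Silas and Wootters~\cite{GLM22} showed that the leading constant $H(p)$ is correct, and modified the potential function to treat average-radius list decoding. Exponential potentials are also the tool behind the optimal maximum-load bounds for binary linear hashing, due to Jaber, Kumar and Zuckerman~\cite{JKZ25} and refined by Bshouty~\cite{Bsh26}.

Several recent papers treat all fields $\F_q$ by other methods. Write $H_q$ for the $q$-ary entropy function. Building on \cite{GHK11}, Guruswami, Li and Singhal~\cite{GLS26} obtain average-radius list size $O_{p,q}(1/\eps)$, and Yuan and Zhu~\cite{YZ26} obtain list size $H_q(p)/\eps+O_{p,q}(1)$. Kumar and Mon, as reported in \cite{Sil26}, obtain list size $16q(H_q(p)/\eps+1)$ by a polynomial method. Silas~\cite{Sil26} proves that, when $\eps$ is small in terms of $p$ and $q$, the list size is $\lfloor H_q(p)/\eps\rfloor$ or $\lfloor H_q(p)/\eps\rfloor+1$ with probability $1-o(1)$. That proof also uses entropy, but of a different object: it bounds the entropy of the row distribution of a list, using Fourier analysis and the sunflower lemma.

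These results go beyond Theorem~\ref{thm:lw} in several directions, but as stated they do not contain it for all $p$ and $\eps$. The simplest earlier proof of Theorem~\ref{thm:lw} that we know is the potential-function proof of \cite{LW21}, which we summarize in \S\ref{sec:review}.

\subsubsection{Our results for random linear codes}
We prove Theorem~\ref{thm:lw} in the following explicit form.

\newcommand{\mainthm}{Let $p\in(0,1/2)$, $\eps>0$ and $n\ge1$. Except with probability at most $2^{-\eps^2n/2}+2^{-\eps n}$, a random linear code $\cC\subseteq\F_2^n$ of rate $1-H(p)-\eps$ is $(p,H(p)/\eps+2)$-list-decodable.}
\begin{theorem}\label{thm:ld}
\mainthm
\end{theorem}

A code is \emph{$(p,L)$-average-radius list-decodable} if any $L+1$ distinct codewords have average distance more than $pn$ from any center. This property implies $(p,L)$-list-decodability. Changing one event in our proof gives the upper bound of \cite{GLM22}.

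\begin{theorem}\label{thm:avg}
Let $p\in(0,1/2)$ and $\eps>0$, and let $L>H(p)/\eps$ be an integer. A random linear code $\cC\subseteq\F_2^n$ of rate $1-H(p)-\eps$ is $(p,L)$-average-radius list-decodable, except with probability at most
\[
\frac{e}{L+1}\,2^{-n(\eps L-H(p))/(L+1)}+2^{-\eps n}.
\]
\end{theorem}

In particular, one may take $L=\lfloor H(p)/\eps\rfloor+1$. We can also count the centers whose lists have a given length.

\begin{theorem}\label{thm:dist}
Let $p\in(0,1/2)$ and $\gamma>0$, and let $\cC\subseteq\F_2^n$ be a random linear code with $k$ generators. Except with probability at most $e(k+1)2^{-\gamma n}$, every integer $\ell\ge1$ satisfies
\[
\frac{|\{x:L_\cC(x)\ge\ell\}|}{2^n}\le\left(2^{k-(1-H(p))n}\right)^{\ell}\cdot2^{\gamma\ell n}.
\]
\end{theorem}

Li and Wootters proved this by a separate induction, for bounded $\ell$ and with $2^{\gamma\ell^2n}$ as the last factor.

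\subsection{Rank-Metric Codes}
A \emph{rank-metric code} is a subset of $\F_2^{m\times n}$, where $n\le m$. It is $(p,L)$-list-decodable if, for each matrix $Y$, at most $L$ codewords differ from $Y$ by a matrix of rank at most $pn$. Rates and random linear codes are defined by identifying $\F_2^{m\times n}$ with $\F_2^{mn}$. Guruswami and Resch~\cite{GR18} proved a list size of $O_p(1/\eps)$ at gap $\eps$ to capacity, and Li and Wootters improved the constant. Our proof gives their bound as well.

\begin{theorem}\label{thm:rank}
Let $p\in(0,1)$, $\eps>0$ and $n\le m$, and put $\sigma=p+\frac nm\,p(1-p)$. Except with probability at most $4\cdot2^{-\eps^2mn/2}+2^{-\eps mn}$, a random linear rank-metric code $\cC\subseteq\F_2^{m\times n}$ of rate $1-\sigma-\eps$ is $(p,\sigma/\eps+2)$-list-decodable.
\end{theorem}

\section{A short proof for random linear binary codes}\label{sec:ld}
The goal of this section is the following statement.

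\begin{theorem}[Theorem~\ref{thm:ld}, restated]
\mainthm
\end{theorem}

We first recall the earlier proof, for comparison and to say what we owe to it. No result from it is used in \S\ref{sec:proof}.

\subsection{The approach of \cite{GHSZ02} and \cite{LW21}}\label{sec:review}
For a base $\lambda>1$, define the potential $S_\cC=\E_x[\lambda^{L_\cC(x)}]$, where $x$ is uniform in $\F_2^n$. Let $\cC_i=\spn(b_{\le i})$. We have $L_{\cC_i}(x)\le L_{\cC_{i-1}}(x)+L_{\cC_{i-1}}(x+b_i)$, and the points $x$ and $x+b_i$ are independent and uniform. This gives the inequality of \cite{GHSZ02},
\begin{equation}\label{eq:ghsz}
\E\left[S_{\cC_i}\mid b_{<i}\right]\le S_{\cC_{i-1}}^2,
\end{equation}
and shows that some choice of generators keeps the potential small.

To handle typical generators, Li and Wootters take $\lambda=2^{\eps n/(1+\eps)}$ and study $T_i=S_{\cC_i}-1$. At each step they use Markov's inequality to show that $T_i\le2T_{i-1}+T_{i-1}^{3/2}$ is likely. They control this nonlinear recurrence by an induction valid for large $n$, and add up the $k$ failure probabilities. Finally they convert the bound $S_\cC<2$ into a list-size bound, using that $L_\cC$ is constant on cosets.

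We keep two of these ideas. From \cite{GHSZ02} we take the pairing of $x$ with $x+b_i$, one generator at a time. From \cite{LW21} we take the use of a whole coset, which is the source of the constant $H(p)$. The potential and its base, the per-step tail bound, the nonlinear recurrence and the union bound over its steps all disappear.

\subsection{Proof of Theorem~\ref{thm:ld}}\label{sec:proof}
Here is the idea. Suppose that every code had a coset with $\ell$ points in $\cB(0,pn)$, and let $X$ be a uniform point of that coset. Given the code, $X$ has deficit $n-k$. Forgetting a generator at least halves the deficit, so $X$ by itself has deficit at most $2^{-k}(n-k)$. On the other hand, $X$ lies in the ball with probability $\ell2^{-k}$. This is at least $2^{\eps n}$ times the probability for a uniform vector, and it forces a deficit of about $\ell2^{-k}\cdot\eps n$. Hence $\ell$ cannot much exceed $(n-k)/(\eps n)\approx H(p)/\eps+1$.

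We now give the details, starting with the halving.

\begin{lemma}\label{lem:half}
Let $\cC=\spn(b_1,\dots,b_k)$ be a random linear code. Let $X\in\F_2^n$ be a random vector which, conditioned on any value of $b_{\le k}$, is uniform on some union of cosets of $\cC$. Then
\[
n-\Ent(X)\le2^{-k}\bigl(n-\Ent(X\mid b_{\le k})\bigr).
\]
\end{lemma}
\begin{proof}
Let $h_i=\Ent(X\mid b_{\le i})$, so that $h_0=\Ent(X)$. Since $b_i\in\cC$, the vectors $X$ and $X+b_i$ have the same distribution given $b_{\le k}$, and therefore also given $b_{<i}$. Moreover, $b_i$ is uniform given $b_{<i}$, and the pairs $(b_i,X)$ and $(X,X+b_i)$ determine each other. By the chain rule and subadditivity,
\[
n+h_i=\Ent(b_i,X\mid b_{<i})=\Ent(X,X+b_i\mid b_{<i})\le2h_{i-1}.
\]
Equivalently, $n-h_{i-1}\le\frac12(n-h_i)$. Apply this for $i=1,\dots,k$.
\end{proof}

The estimate in the other direction is a standard form of Fano's inequality. We include its proof.

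\begin{fact}\label{fact:fano}
Let $X\in\F_2^n$ be a random vector, and let $A$ be an event of probability $a>0$ with $\Ent(X\mid A)\le\log V$. Then $n-\Ent(X)\ge a\log\frac{a2^n}{eV}$.
\end{fact}
\begin{proof}
The chain rule, applied to the indicator of $A$ and to $X$, gives $\Ent(X)\le H(a)+a\log V+(1-a)n$. Also $H(a)\le a\log(e/a)$, because $-(1-a)\ln(1-a)\le a$.
\end{proof}

Comparing the two estimates bounds the probability of a long list.

\begin{lemma}\label{lem:load}
Fix a set $B\subseteq\F_2^n$ and an integer $\ell\ge1$. Call a linear code \emph{bad} if it has dimension $k$ and one of its cosets contains at least $\ell$ points of $B$. A random linear code with $k$ generators is bad with probability
\[
\delta\le\frac e\ell\,|B|\,2^{-(n-k)(1-1/\ell)}.
\]
\end{lemma}
\begin{proof}
Assume $\delta>0$, and fix one such coset for each bad code. Draw the generators of $\cC$. If $\cC$ is bad, let $X$ be uniform in its chosen coset; otherwise let $X$ be uniform in $\F_2^n$. Then
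\[
n-\Ent(X\mid b_{\le k})=\delta(n-k)
\qquad\text{and}\qquad
a:=\Pr[X\in B]\ge\delta\ell2^{-k}.
\]
By Fact~\ref{fact:fano} with $A=\{X\in B\}$ and $V=|B|$, and then Lemma~\ref{lem:half},
\begin{equation}\label{eq:main}
a\log\frac{a2^n}{e|B|}\;\le\;n-\Ent(X)\;\le\;2^{-k}\delta(n-k)\;\le\;a\,\frac{n-k}{\ell}.
\end{equation}
Dividing by $a$ and exponentiating gives $a\le e|B|2^{-n+(n-k)/\ell}$. The lemma follows since $\delta\le2^ka/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Take $B=\cB(0,pn)$, and let $\ell\ge3$ be the least integer greater than $H(p)/\eps+2$. By \eqref{eq:coset}, if $\cC$ is not $(p,H(p)/\eps+2)$-list-decodable, then either $\dim\cC<k$ or $\cC$ is bad. Since $n-k\ge(H(p)+\eps)n$, the first event has probability at most $2^{-\eps n}$ by \eqref{eq:rank}. By Lemma~\ref{lem:load}, the second has probability at most $2^{-cn}$, where
\[
c=\eps-\frac{H(p)+\eps}{\ell}\;\ge\;\frac{\eps^2}{H(p)+2\eps}\;\ge\;\frac{\eps^2}{2}.
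\]
The two inequalities use $\ell>(H(p)+2\eps)/\eps$ and $H(p)+\eps\le1$, respectively.
\end{proof}

The proof is now complete. The next two remarks place Lemma~\ref{lem:half} in context.

\begin{remark}
Lemma~\ref{lem:half} is an entropic counterpart of \eqref{eq:ghsz}. Its advantage is that it is linear, so it can be iterated on average and nothing has to be shown about a typical step. This also suggests a shortcut within the potential method. By Jensen's inequality, \eqref{eq:ghsz} gives $\E\ln S_{\cC_i}\le2\E\ln S_{\cC_{i-1}}$. Hence $\E\ln S_\cC\le\lambda|B|2^{k-n}$, where $B=\cB(0,pn)$. If $\lambda^\ell=e2^{n-k}$, then every bad code has $\ln S_\cC\ge1$, and Markov's inequality gives the bound of Lemma~\ref{lem:load} with $e^{1/\ell}$ in place of $e/\ell$. We prefer the entropy argument, which needs no potential to be designed and applies directly to the average radius.
\end{remark}

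\begin{remark}\label{rem:q}
Lemma~\ref{lem:half} is a statement of Kakeya type, since it concerns an arbitrary translate of each subspace. Related bounds for sets and for min-entropy appear in \cite{KLSS11,DDL21}. The case $k=1$ is the entropy form of the familiar fact that two points determine a line.

The standard quadratic Kakeya construction (see \cite{KLSS11}) shows that the analog over $\F_3$, with factor $3^{-k}$, is false already for $k=1$. Choose $v\in\F_3^n$ and $t\in\F_3$ independently and uniformly, and put $X_j=v_j^2+tv_j=(v_j-t)^2-t^2$. Given $v$, the vector $X$ is uniform on a coset of $\spn(v)$. Given $t$, each $X_j$ takes only two values. Thus $n\log3-\Ent(X)\ge n\log\frac32-\log3$, which exceeds $\frac13n\log3$ for large $n$.
\end{remark}

\section{Average radius and the list size distribution}\label{sec:more}
Each proof in this section repeats \eqref{eq:main} with a different notion of a bad code. As before, $\delta$ is the probability that $\cC$ is bad, we may assume $\delta>0$, and $X$ is uniform in $\F_2^n$ when $\cC$ is not bad.

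\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Put $\ell=L+1$. Call a linear code bad if it has dimension $k$ and some coset contains a set $\Lambda$ of $\ell$ points whose average Hamming weight is at most $pn$. Translating by the center, we see that a code of dimension $k$ which is not $(p,L)$-average-radius list-decodable is bad. Fix a coset and a set $\Lambda$ for each bad code, and let $X$ be uniform in that coset when $\cC$ is bad.

Let $A$ be the event that $\cC$ is bad and $X\in\Lambda$. It has probability $a=\delta\ell2^{-k}$. Given $A$ and the code, $X$ is uniform on $\Lambda$, so the numbers $p_j=\Pr[X_j=1\mid A]$ have average at most $p$. By subadditivity, and because $H$ is concave and increases on $[0,1/2]$,
\[
\Ent(X\mid A)\le\sum_{j=1}^nH(p_j)\le H(p)n.
\]
Therefore \eqref{eq:main} holds with $2^{H(p)n}$ in place of $|B|$, and
\[
\delta\le\frac e\ell\,2^{H(p)n-(n-k)(1-1/\ell)}\le\frac e{L+1}\,2^{-n(\eps L-H(p))/(L+1)}.
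\]
Adding the probability in \eqref{eq:rank} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Fix $\ell$. Put $B=\cB(0,pn)$, $Z=\{x:L_\cC(x)\ge\ell\}$ and $s=\ell\bigl((1-H(p)-\gamma)n-k\bigr)$. Call $\cC$ bad if $|Z|>2^{n-s}$, that is, if the claimed bound fails for this $\ell$. Since $\delta>0$, we have $s>0$. Let $X$ be uniform on $Z$ when $\cC$ is bad.

By \eqref{eq:coset}, $Z$ is a union of cosets of $\cC$. Each of them has at most $2^k$ points, of which at least $\ell$ lie in $B$. Hence
\[
n-\Ent(X\mid b_{\le k})\le\delta s
\qquad\text{and}\qquad
a:=\Pr[X\in B]\ge\delta\ell2^{-k}.
\]
So \eqref{eq:main} holds with $s$ in place of $n-k$, and
\[
\delta\le\frac{2^ka}{\ell}\le\frac e\ell\,|B|\,2^{k-n+s/\ell}\le\frac e\ell\,2^{-\gamma n}.
\]
The set $Z$ is empty for $\ell>2^k$, and $\sum_{\ell\le2^k}1/\ell\le k+1$. Summing over $\ell$ proves the theorem.
\end{proof}

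\section{List-decoding rank-metric codes}\label{sec:rank}
Lemma~\ref{lem:load} holds for every set $B$, so we only need the usual volume estimate for a rank ball (see~\cite{GY08}).

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $B$ be the set of $m\times n$ matrices of rank at most $r=\lfloor pn\rfloor$. The rows of such a matrix lie in an $r$-dimensional subspace of $\F_2^n$. The number of these subspaces is at most $2^{r(n-r)}\prod_{j\ge1}(1-2^{-j})^{-1}<4\cdot2^{r(n-r)}$, and each accounts for $2^{rm}$ matrices. Since $r(m+n-r)$ increases with $r$ on $[0,n]$,
\[
|B|\le4\cdot2^{r(m+n-r)}\le4\cdot2^{\sigma mn}.
\]
Now repeat the proof of Theorem~\ref{thm:ld} with this set $B$, with $mn$ in place of $n$ and with $\sigma$ in place of $H(p)$. The only change is the factor $4$ in the probability that $\cC$ is bad.
\end{proof}

\section{Conclusion}
We have proved the theorem of Li and Wootters by estimating the entropy of a single random vector in two ways. The proof also explains the bound. Selecting a coset costs $n-k\approx(H(p)+\eps)n$ bits, each member of the list uses up about $\eps n$ of them, and so the list has at most about $H(p)/\eps+1$ members.

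We leave two questions.
\begin{enumerate}
\item Is there a comparably short proof of the bound $H_q(p)/\eps+O_{p,q}(1)$ of \cite{Sil26,YZ26} for $q>2$? By Remark~\ref{rem:q}, the direct analog of Lemma~\ref{lem:half} is not available.
\item Lemma~\ref{lem:half} uses that each generator is uniform given the earlier ones. Is there a useful version for ensembles of codes that need much less randomness?
\end{enumerate}

\begin{thebibliography}{GLM$^+$22}

\bibitem[Bsh26]{Bsh26}
N.~H. Bshouty.
A note on second-order expected maximum-load bounds for binary linear hashing.
arXiv:2605.18335, 2026.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[DDL21]{DDL21}
M.~Dhar, Z.~Dvir and B.~Lund.
Simple proofs for Furstenberg sets over finite fields.
\emph{Discrete Analysis}, 2021:22.

\bibitem[Eli57]{Eli57}
P.~Elias.
List decoding for noisy channels.
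Technical Report 335, Research Laboratory of Electronics, MIT, 1957.

\bibitem[Eli91]{Eli91}
P.~Elias.
Error-correcting codes for list decoding.
\emph{IEEE Trans. Inform. Theory}, 37(1), 1991.

\bibitem[GHK11]{GHK11}
V.~Guruswami, J.~H{\aa}stad and S.~Kopparty.
On the list-decodability of random linear codes.
\emph{IEEE Trans. Inform. Theory}, 57(2), 2011.

\bibitem[GHSZ02]{GHSZ02}
V.~Guruswami, J.~H{\aa}stad, M.~Sudan and D.~Zuckerman.
Combinatorial bounds for list decoding.
\emph{IEEE Trans. Inform. Theory}, 48(5), 2002.

\bibitem[GLM$^+$22]{GLM22}
V.~Guruswami, R.~Li, J.~Mosheiff, N.~Resch, S.~Silas and M.~Wootters.
Bounds for list-decoding and list-recovery of random linear codes.
\emph{IEEE Trans. Inform. Theory}, 68(2), 2022. arXiv:2004.13247.

\bibitem[GLS26]{GLS26}
V.~Guruswami, S.~Li and M.~Singhal.
Average-radius list-decodability of random linear codes.
arXiv:2608.22663, 2026.

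\bibitem[GR18]{GR18}
V.~Guruswami and N.~Resch.
On the list-decodability of random linear rank-metric codes.
In \emph{Proc. ISIT}, 2018.

\bibitem[GY08]{GY08}
M.~Gadouleau and Z.~Yan.
Packing and covering properties of rank metric codes.
\emph{IEEE Trans. Inform. Theory}, 54(9), 2008.

\bibitem[JKZ25]{JKZ25}
M.~Jaber, V.~M. Kumar and D.~Zuckerman.
Linear hashing is optimal.
In \emph{Proc. STOC}, 2025. arXiv:2505.14061.

\bibitem[KLSS11]{KLSS11}
S.~Kopparty, V.~F. Lev, S.~Saraf and M.~Sudan.
Kakeya-type sets in finite vector spaces.
\emph{J. Algebraic Combin.}, 34:337--355, 2011.

\bibitem[LW21]{LW21}
R.~Li and M.~Wootters.
Improved list-decodability of random linear binary codes.
\emph{IEEE Trans. Inform. Theory}, 67(3), 2021. Conference version in RANDOM 2018. arXiv:1801.07839.

\bibitem[Sil26]{Sil26}
S.~Silas.
The list size of random linear and LDPC codes at capacity.
arXiv:2609.06570, 2026.

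\bibitem[Woo13]{Woo13}
M.~Wootters.
On the list decodability of random linear codes with large error rates.
In \emph{Proc. STOC}, 2013. arXiv:1302.2261.

\bibitem[Woz58]{Woz58}
J.~M. Wozencraft.
List decoding.
Quarterly Progress Report 48, Research Laboratory of Electronics, MIT, 1958.

\bibitem[YZ26]{YZ26}
C.~Yuan and R.~Zhu.
List size bounds for random linear codes: list decoding and average radius list decoding.
arXiv:2609.01070, 2026.

\bibitem[ZP81]{ZP81}
V.~V. Zyablov and M.~S. Pinsker.
List concatenated decoding.
\emph{Problemy Peredachi Informatsii}, 17(4), 1981.

\end{thebibliography}
\end{document}
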